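# Stable allocations with integer choice functions in polynomial time, without the gapless condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karzanov showed that the lattice of stable allocations in a market with integer choice functions has a poset representation computable in weakly polynomial time, provided the choice functions are *gapless*. Without this hypothesis, the known algorithms are pseudo-polynomial even for finding one stable allocation. We remove the hypothesis. For arbitrary substitutable, size-monotone choice functions on both sides, we compute in polynomial time the extreme stable allocations and a succinct form of the rotation poset. We also give a fully polynomial approximation scheme for the minimum-cost problem with nonnegative costs. Explicit posets and exact minimum costs are shown to require exponentially many oracle calls. For gapless markets we reduce the bound on the size of the poset to $O(|V||E|)$, which is tight. The main tool is a polynomial-time algorithm for the least fixed point of a monotone $\ell_1$-nonexpansive map on an integer box.

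## 1. Introduction

### 1.1 The model

Let $G=(V,E)$ be a simple bipartite graph with sides $W$ (workers) and $F$ (firms), and with capacities $b\in\mathbb Z_+^E$. Put $m=|E|$, $b_{\max}=\max_e b(e)\ge1$ and $\mathcal B=\{x\in\mathbb Z^E:0\le x\le b\}$. We write $E_v$ for the set of edges at $v$ and $x_v$ for the restriction of $x$ to $E_v$. The symbol $\mathbf 1_e$ denotes a unit vector and $\mathbf 1$ the all-ones vector. The operations $\wedge,\vee$ are coordinatewise minimum and maximum, and $|z|$ is the coordinate sum of a nonnegative vector.

Each vertex $v$ has a *choice function* $C=C_v$ on $\{x_v:x\in\mathcal B\}$, given by an oracle. It is integer-valued, satisfies $0\le C(z)\le z$, and obeys the following axioms for all $z'\le z$:

- **(A1)** If $C(z)\le z'$, then $C(z')=C(z)$.
- **(A2)** $C(z)\wedge z'\le C(z')$.
- **(A3)** $|C(z')|\le |C(z)|$.

Axiom (A1) follows from (A2) and (A3). A vector $z$ is *acceptable* if $C(z)=z$. An edge $e$ is *interesting* at an acceptable $z$ if $z(e)<b(e)$ and $C(z+\mathbf 1_e)\ne z$. For acceptable $z,z'$, write $z\preceq_v z'$ if $C_v(z\vee z')=z'$.

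Applying the choice functions of all firms, or of all workers, gives maps $C_F,C_W:\mathcal B\to\mathcal B$, which again satisfy (A1)–(A3). A vector $x\in\mathcal B$ is a *stable allocation* if it is acceptable for both maps and no edge is interesting for both. Let $\mathcal S$ be the set of stable allocations, ordered by
$$x\preceq y\iff C_F(x\vee y)=y.$$

We use the following results of Alkan and Gale [AG].

- *Path independence:* $C(z\vee z')=C(C(z)\vee z')$.
- $(\mathcal S,\preceq)$ is a nonempty distributive lattice. Its extremes are denoted $x^{\min}$ and $x^{\max}$.
- *Polarity:* exchanging the roles of $W$ and $F$ reverses the order on $\mathcal S$.
- *Unisizeness:* for each $v$, the size $|x_v|$ is the same for all $x\in\mathcal S$.

A pair $(a,c)$ of distinct edges in $E_v$ is a *tandem* at an acceptable $z$ if $z(a)<b(a)$ and $C_v(z+\mathbf 1_a)=z+\mathbf 1_a-\mathbf 1_c$. The *gapless condition* of [K1] is:

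- **(C)** If $z\preceq_v z'\preceq_v z''$, the pair $(a,c)$ is a tandem at $z$ and at $z''$, and $(a,c')$ is a tandem at $z'$, then $c'=c$.

"Polynomial time" means that the algorithm is deterministic and that its numbers of bit operations and oracle calls are polynomial in $m$, $\log b_{\max}$ and the length of any further input.

### 1.2 Previous results

Neighbouring elements of $\mathcal S$ differ along cycles of $G$ called *rotations*. Karzanov [K1] studied markets in which the workers' choice functions come from linear orders and quotas. He represented $\mathcal S$ by a weighted poset $\Pi$ of rotations. Under (C), he showed that $|\Pi|=O(|V||E|^2)$ and that $x^{\min}$ and $\Pi$ can be found in polynomial time [K1, Theorems 4.3, 5.2 and 6.7].

The best previous results for general choice functions on both sides are in [K2]; see also the review in [K3]. Under a gapless condition at all vertices, [K2] obtains polynomial time and $|\Pi|=O(|W||F||E|^2)$. Without that condition, the algorithms of [AG, K1, K2] are pseudo-polynomial, even for finding one stable allocation. Other known polynomial cases include linear orders on both sides [BB, DM], ordered polymatroids [IY] and unit capacities (see [FZ]).

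### 1.3 New results

Let $J$ be the poset of join-irreducible elements of $\mathcal S$. By Birkhoff's theorem [B], the map $x\mapsto I(x)=\{j\in J:j\preceq x\}$ is an isomorphism from $\mathcal S$ onto the lattice of ideals of $J$. Thus $J$ is the rotation poset in which a rotation of weight $\tau$ is expanded into a chain of $\tau$ unit steps.

**Theorem 1.** *The following hold in every market satisfying (A1)–(A3). Condition (C) is not assumed.*

**(a)** *The allocations $x^{\min}$ and $x^{\max}$, and the numbers $h(e)=\max_{x\in\mathcal S}x(e)$, can be computed in polynomial time.*

**(b)** *For $0\le k\le h(e)$ there is a least stable allocation $j(e,k)$ whose value on $e$ is at least $k$, and*
$$J=\{j(e,k):e\in E,\ x^{\min}(e)<k\le h(e)\}.$$
*If $j_*$ is the unique lower cover of $j\in J$ in $\mathcal S$, then*
$$x=x^{\min}+\sum_{j\in I(x)}(j-j_*)\qquad(x\in\mathcal S).\tag{1}$$
*Given names $(e,k)$ of elements of $J$, one can in polynomial time compute these elements and their rotation vectors $j-j_*$, and decide equality and precedence. Each ideal of $J$ is encoded by $m$ integers, and the isomorphism $x\mapsto I(x)$ and its inverse are computable in polynomial time.*

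**(c)** *Given rational step functions $\varphi_e$ by their lists of jumps, one can minimize $\sum_e\varphi_e(x(e))$ over $\mathcal S$ in polynomial time.*

**(d)** *Given rational costs $\kappa\ge0$ and $\varepsilon\in(0,1]$, one can find $x\in\mathcal S$ whose cost $\kappa\cdot x$ is at most $1+\varepsilon$ times the minimum, in time polynomial in the input length and $1/\varepsilon$.*

For example, (c) decides whether some stable allocation obeys given lower and upper bounds on the edges.

The representation in (b) cannot be made explicit, and (d) cannot be made exact.

**Theorem 2.** *Consider markets on seven vertices in which the workers have linear orders and all capacities equal $q$. Each of the following tasks needs at least $q$ oracle calls deterministically, and at least $q/3$ calls for success probability $2/3$:*

- *outputting an explicit weighted poset that represents $\mathcal S$;*
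- *finding a stable allocation within a factor $1+1/q$ of the minimum cost, for costs in $\{0,1\}$.*

When (C) does hold, we find the true order of the size of $\Pi$.

**Theorem 3.** *If (C) holds at every vertex, then*
$$|\Pi|\le\sum_{v\in V}|E_v|(|E_v|-1)=O(|V||E|).$$
*There are arbitrarily large gapless markets, with linear orders for the workers, in which $|\Pi|=\Omega(|V||E|)$.*

Theorem 1 rests on a fixed-point result. Call a map $T$ on nonnegative vectors *monotone nonexpansive* if
$$x\le y\quad\Longrightarrow\quad T(x)\le T(y)\ \text{ and }\ |T(y)|-|T(x)|\le|y|-|x|.\tag{2}$$

**Theorem 4.** *Let $T$ be a monotone nonexpansive self-map of $\{x\in\mathbb Z^n:0\le x\le b\}$, given by an oracle, and let $N=1+\max_i b_i\geq 2$. The least fixed point of $T$ can be computed deterministically in time polynomial in $n$ and $\log N$, using $O(n^7\log^2(nN))$ oracle calls.*

For $\ell_1$-contractions, polynomially many queries were known to suffice for an approximate fixed point, but without a polynomial time bound [HLSW]. Polynomial time is known for $\ell_p$ with even $p$ [DFZ], and for $\ell_\infty$ by a result of OpenAI (see [Fe]). Fan and Kim [FK] recently gave a polynomial algorithm for ARRIVAL. Their maps satisfy (2), but they are sums of one-variable maps defined by explicitly listed periodic rules. The maps arising from choice functions need be neither separable nor periodic.

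Our proof borrows three ideas. Discounting is used as in Haslebacher [H]. The fact that a coarse solution locates one coordinate of the true solution is an analogue of the "missing period" lemma of [FK]. Weight doubling is Clarkson's technique [C]. Lemma 5 is the step that deals with nonseparable maps.

## 2. Proof of Theorem 4

Let $x^*$ be the least fixed point of $T$, which exists by Tarski's theorem. Write $\|\cdot\|$ for the $\ell_1$ norm.

### 2.1 A discounted extension

Extend $T$ to $\mathbb Z_+^n$ by $T(x)=T(x\wedge b)$. This preserves (2). For $z\in[0,N]^n$ define the Lovász extension
$$\hat T(z)=\int_0^1T(\lfloor z+t\mathbf 1\rfloor)\,dt .$$
It agrees with $T$ at integer points, satisfies $0\le\hat T\le b$, and can be evaluated with $n+1$ oracle calls. It satisfies (2), because $\int_0^1\lfloor z+t\mathbf 1\rfloor\,dt=z$. Both $\hat T(z)$ and $\hat T(z')$ lie between $\hat T(z\wedge z')$ and $\hat T(z\vee z')$, so
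$$\|\hat T(z)-\hat T(z')\|\le\|z-z'\|.\tag{3}$$

Set
$$\gamma=\frac1{8n^2N},\qquad \delta=\frac{\gamma}{56n^2},\qquad \eta=3n\delta,\qquad \Lambda=\delta\mathbb Z\cap[0,N],$$
and define
$$r(z)=\hat T(z)-(1+\gamma)z.$$
Note that $N\in\Lambda$. From (2) and $0\le \hat T\le b$ we get two properties.

- **(R1)** If $t>0$ and $\Delta=r(z+t\mathbf 1_j)-r(z)$, then $\Delta_i\ge0$ for $i\ne j$, $\Delta_j\ge-2t$, and $\sum_i\Delta_i<0$.
- **(R2)** $r(0)\ge0$, and $r_j(z)\le-1$ whenever $z_j=N$.

### 2.2 A balanced cell in a coarse grid

Let $A_1,\dots,A_n\subseteq\Lambda$ each contain $0$ and $N$ and have at most $2n+1$ elements. A *cell* is a product $\prod_i[a_i,a_i^+]$, where $a_i<a_i^+$ are consecutive elements of $A_i$.

**Lemma 5.** *In time polynomial in $n$ and $\log N$, using $O(n^6\log(nN))$ oracle calls, one can find a cell and a probability distribution $\mu$ on $O(n)$ of its vertices such that $\|\mathbb E_\mu r\|\le\eta$.*

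*Proof.* Put
$$\beta=\frac{\eta}{2nN},\qquad \theta=1-\frac1{n(2n+1)}.$$
Let $K=O(n^2\log(nN))$ be the least integer with $\theta^K\le\beta$.

We maintain a cell with lower corner $a$, counters $k_1,\dots,k_n\in\{0,\dots,K\}$, and a distribution $\mu$ on the vertices of the cell. Writing $p_j=\mu\{z:z_j=a_j\}$, the invariant is
$$\mathbb E_\mu r+2\beta a\ge0,\qquad p_j\le\theta^{k_j}\quad(j=1,\dots,n).\tag{4}$$
Initially $a=0$, all counters are $0$, and $\mu$ is concentrated at $0$. Then (4) holds by (R2).

Each iteration begins with a compression. Regard (4) and the condition that the total mass is $1$ as $2n+1$ linear constraints on nonnegative masses placed on the current support. Replace $\mu$ by a basic feasible solution, and recompute the $p_j$. The support now has at most $2n+1$ points. Then perform one of the following two steps.

*Advance: some $p_j\le\beta$.* Raise coordinate $j$ to $a_j^+$ at every support point with $z_j=a_j$. By (R1), only coordinate $j$ of $\mathbb E_\mu r$ can decrease, and it decreases by at most $2\beta(a_j^+-a_j)$. So the first part of (4) holds with $a_j^+$ in place of $a_j$.

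In particular, $\mathbb E_\mu r_j\ge-2\beta N>-1$. All support points now have $z_j=a_j^+$, so (R2) gives $a_j^+\ne N$. Move the cell to the next interval of $A_j$ and reset $k_j=0$. The other $p_i$ are unchanged, so (4) holds.

*Push: all $p_j>\beta$.* In this case all $k_j<K$. For each $j$, let $z^j$ be a heaviest support point whose $j$th coordinate is $a_j$. Then $\mu(z^j)\ge p_j/(2n+1)$. Put
$$\bar z^j=z^j+(a_j^+-a_j)\mathbf 1_j,\qquad \Delta^j=r(\bar z^j)-r(z^j),\qquad \rho=\mathbb E_\mu r+2\beta a\ge0.$$

We claim that the system $\sum_j\alpha_j\Delta^j=-\rho$ has a unique solution, and that it is nonnegative. Suppose $X=\{j:\alpha_j<0\}$ is nonempty for some real vector $\alpha$. By (R1), $\sum_{i\in X}\Delta^j_i$ is negative for $j\in X$ and nonnegative for $j\notin X$. Hence the coordinates of $\sum_j\alpha_j\Delta^j$ in $X$ have positive sum. It follows that $\sum_j\alpha_j\Delta^j\le0$ implies $\alpha\ge0$. Applying this to $\pm\alpha$ shows that the $\Delta^j$ are linearly independent, and the claim follows.

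Let $\lambda$ be the largest number in $[0,1]$ with $\lambda\alpha_j\le\mu(z^j)/n$ for all $j$. Simultaneously for all $j$, move mass $\lambda\alpha_j$ from $z^j$ to $\bar z^j$. No point loses more than its mass, even if some of the $z^j$ coincide. Each $p_j$ decreases by $\lambda\alpha_j$, and $\mathbb E_\mu r+2\beta a$ becomes $(1-\lambda)\rho$.

If $\lambda=1$, stop, since then $\|\mathbb E_\mu r\|=2\beta|a|\le\eta$. Otherwise some $j$ has
$$\lambda\alpha_j=\frac{\mu(z^j)}n\ge\frac{p_j}{n(2n+1)},$$
with the values taken before the move. The new $p_j$ is at most $\theta$ times the old one. Increase $k_j$ by one; (4) still holds.

Each coordinate passes through at most $2n$ intervals, and its counter increases at most $K$ times in each. So there are $O(n^2K)$ iterations. Each evaluates $r$ at $O(n)$ points and solves one linear program and one linear system.

The coefficients of the linear program come from values of $r$ on $\Lambda^n$, from $\beta a$, and from powers $\theta^k$ with $k\le K$. Their bit lengths have a polynomial bound independent of the iteration. The same is therefore true of the basic solution $\mu$ and of all numbers computed from it before the next compression. ∎

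### 2.3 Locating the zero of $r$

By (3), the map $\hat T/(1+\gamma)$ is a contraction. It maps the real box $[0,x^*]$ into itself. Hence there is $y^\circ$ with $0\le y^\circ\le x^*$ and $r(y^\circ)=0$.

**Lemma 6.** *With $O(n\log(nN))$ applications of Lemma 5 and polynomial further work, one can produce a list of points that contains some $z$ with $\|z-y^\circ\|\le1/(8n)$.*

*Proof.* Keep weight functions $\omega_1,\dots,\omega_n$ on $\Lambda$, initially equal to $1$. Let $\Omega_i$ be the total weight of $\omega_i$. Perform $L=4n\lceil\log_2|\Lambda|\rceil$ rounds of the following form.

1. Let $A_i$ consist of $0$, $N$ and, for $k=1,\dots,2n-1$, the least point of $\Lambda$ at which the cumulative weight reaches $k\Omega_i/(2n)$. Every *open* interval between consecutive points of $A_i$ then has weight at most $\Omega_i/(2n)$.
2. Apply Lemma 5 and add the support of $\mu$ to the list.
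3. For every $i$, double $\omega_i$ on the open interval $(a_i,a_i^+)$ of the cell found.

Each $\omega_i$ is a step function with at most $2L+1$ pieces and values at most $2^L$. So steps 1 and 3 take polynomial time.

For the analysis, round $y^\circ$ down to a point $y\in\Lambda^n$. Then $\|y-y^\circ\|\le n\delta$, and (3) gives $\|r(y)\|\le3n\delta=\eta$. Call a round *good* if $y_i\notin(a_i,a_i^+)$ for every $i$.

A round that is not good at least doubles $\prod_i\omega_i(y_i)$. Every round multiplies $\prod_i\Omega_i$ by at most $(1+\frac1{2n})^n\le\sqrt{\mathrm e}$. If no round were good, we would have $2^L\le|\Lambda|^n\mathrm e^{L/2}$. This is false, because $(2/\sqrt{\mathrm e})^4>2$.

Consider a good round. Put $\sigma_i=1$ if $y_i\ge a_i^+$, and $\sigma_i=-1$ if $y_i\le a_i$. Every $z$ in the cell satisfies $\sigma\cdot(y-z)=\|y-z\|$. By (3),
$$\sigma\cdot(r(z)-r(y))=\sigma\cdot(\hat T(z)-\hat T(y))+(1+\gamma)\|y-z\|\ge\gamma\|y-z\|.$$
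Averaging over $\mu$ gives $\gamma\,\mathbb E_\mu\|y-z\|\le2\eta$. So some support point $z$ satisfies
$$\|z-y^\circ\|\le\frac{2\eta}\gamma+n\delta\le\frac{7n\delta}\gamma=\frac1{8n}.\qquad∎$$

### 2.4 Rounding

**Lemma 7.** *Given a rational $z\in[0,N]^n$, one can compute in polynomial time a vector $x\in\mathbb Z_+^n$ with $x\le z+\frac n{n+1}\mathbf 1$ and the following property: if $\|\hat T(z)-z\|<\frac1{n+1}$, then $T(x)=x$.*

*Proof.* Number the coordinates so that the fractional parts of $z$ satisfy $\phi_1\ge\dots\ge\phi_n$. Put $\phi_0=1$ and $\phi_{n+1}=0$. Define
$$x^0=\lfloor z\rfloor,\qquad x^j=x^{j-1}+\mathbf 1_j,\qquad P_j=T(x^j)-T(x^{j-1}).$$
By (2) and integrality, each $P_j$ is zero or a unit vector. The definition of $\hat T$ gives $\hat T(z)=T(x^0)+\sum_j\phi_jP_j$.

Choose $k\in\{0,\dots,n\}$ with $\phi_k-\phi_{k+1}\ge\frac1{n+1}$, and put $x=x^k$ and $d=z-x$. The number $0$ and all coordinates of $d$ lie in the interval $[\phi_k-1,\phi_{k+1}]$, whose length is at most $\frac n{n+1}$. This proves the bound on $x$. With $\xi=T(x)-x\in\mathbb Z^n$, we have
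$$\hat T(z)-z=\xi+\sum_id_i(P_i-\mathbf 1_i).\tag{5}$$

Draw an arc $i\to j$ whenever $P_i=\mathbf 1_j$. Every vertex has out-degree at most one. Deleting all arcs that lie on cycles, including loops, leaves a forest directed towards its roots. Let $X_j$ consist of $j$ and all vertices that reach $j$ in this forest.

Sum the coordinates in $X_j$ of the last term of (5). The contributions of the forest arcs inside $X_j$ cancel. What remains is $-d_j$ if $j$ lies on no cycle, and $d_i-d_j$ if $j$ lies on a cycle with predecessor $i$. In both cases the absolute value is at most $\frac n{n+1}$.

If $\|\hat T(z)-z\|<\frac1{n+1}$, the integer $\sum_{i\in X_j}\xi_i$ therefore has absolute value less than $1$, and so it is zero for every $j$. The set $X_j\setminus\{j\}$ is a disjoint union of sets $X_i$. Hence $\xi_j=0$ for every $j$. ∎

*Proof of Theorem 4.* Round every point on the list of Lemma 6 by Lemma 7. Among the results that are fixed points of $T$, output one of least size.

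It suffices to show that $x^*$ is among these results. Take $z$ on the list with $\|z-y^\circ\|\le1/(8n)$. Since $\hat T(y^\circ)-y^\circ=\gamma y^\circ$,
$$\|\hat T(z)-z\|\le\gamma nN+2\|z-y^\circ\|\le\frac3{8n}<\frac1{n+1}.$$
So its rounding $x$ is a fixed point. Moreover, for every $i$,
$$x_i\le x_i^*+\frac1{8n}+\frac n{n+1}<x^*_i+1.$$
Thus $x\le x^*$, and so $x=x^*$. The complexity bounds follow from Lemmas 5 and 6. ∎

**Corollary 8.** *The fixed points of $T$ are closed under $\vee$. Given $c$ in the box, one can in polynomial time find the least fixed point $\ge c$, or decide that no fixed point is $\ge c$.*

*Proof.* Let $x$ and $y$ be fixed. Monotonicity gives $T(x\vee y)\ge x\vee y$, and (2) applied to $x\le x\vee y$ gives $|T(x\vee y)|\le|x\vee y|$. So $x\vee y$ is fixed.

The map $x\mapsto T(x)\vee c$ also satisfies (2). Compute its least fixed point $y$, so that $y\ge c$ and $T(y)\le y$. Any fixed point $x\ge c$ of $T$ is fixed by the new map, and hence $y\le x$. If such an $x$ exists, (2) gives $|T(y)|\ge|y|$, so $T(y)=y$. It therefore suffices to test whether $T(y)=y$. ∎

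## 3. Proof of Theorem 1

### 3.1 Stable allocations as fixed points

We use the standard fixed-point description of stability (compare [Fl, AG]), and include the proof.

For $C\in\{C_F,C_W\}$, the rejection map $R(z)=z-C(z)$ satisfies (2). Indeed, let $z'\le z$. By (A2), for each edge $e$ either $C(z')(e)=z'(e)$ or $C(z')(e)\ge C(z)(e)$. In both cases $R(z')(e)\le R(z)(e)$. The size inequality in (2) is (A3). Consequently,
$$\Phi(s)=b-R_W(b-R_F(s))$$
is a monotone nonexpansive self-map of $\mathcal B$.

For $x\in\mathcal S$, let $U(x)$ be the set of edges interesting for $C_F$ at $x$. Define
$$(s^x(e),u^x(e))=\begin{cases}(x(e),b(e))&\text{if }e\in U(x),\\(b(e),x(e))&\text{otherwise.}\end{cases}$$

**Lemma 9.**

1. *If $\Phi(s)=s$, then $C_F(s)\in\mathcal S$. If $s\le s'$ are fixed points, then $C_F(s)\preceq C_F(s')$.*
2. *For $x\in\mathcal S$, we have $C_F(s^x)=C_W(u^x)=x$ and $\Phi(s^x)=s^x$.*
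3. *If $x\preceq y$ in $\mathcal S$, then $s^x\le s^y$, $u^x\ge u^y$ and $U(x)\supseteq U(y)$.*
4. *The join of $x$ and $y$ in $\mathcal S$ is $C_F(x\vee y)$.*
5. *If $x\preceq y\preceq z$ in $\mathcal S$, then $y\ge x\wedge z$.*

*Proof.* (1) Put $u=b-R_F(s)$. The equation $\Phi(s)=s$ gives $C_W(u)=s+u-b=C_F(s)$. Call this vector $x$. By (A1), it is acceptable for both sides. If $x(e)<b(e)$, then $s(e)+u(e)>2x(e)$, so $x+\mathbf 1_e\le s$ or $x+\mathbf 1_e\le u$. By (A1), $e$ is not interesting for the corresponding side. Hence $x$ is stable. The second assertion follows from (A1) and $C_F(s')\le C_F(s)\vee C_F(s')\le s'$.

(2) Suppose $z\ge x$ and no edge with $z(e)>x(e)$ is interesting for $C$ at $x$. For each such edge, (A2) applied to $x+\mathbf 1_e\le z$ gives $C(z)(e)\le x(e)$. Thus $C(z)\le x\le z$, and (A1) gives $C(z)=x$. This applies to $C_F$ with $z=s^x$ and, by stability, to $C_W$ with $z=u^x$. Since $s^x+u^x=b+x$, we get $u^x=b-R_F(s^x)$ and $\Phi(s^x)=s^x$.

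(3) Path independence gives $C_F(s^x\vee s^y)=C_F(x\vee y)=y$. By (A1), an edge with $s^x(e)>y(e)$ is therefore not in $U(y)$. Hence $s^x\le s^y$. The other assertions follow from $u^x=b-R_F(s^x)$ and $U(x)=\{e:s^x(e)<b(e)\}$.

(4) By Corollary 8 and part 1, the vector $C_F(x\vee y)=C_F(s^x\vee s^y)$ is a stable upper bound of $x$ and $y$. Any upper bound $z$ has $s^z\ge s^x\vee s^y$ by part 3. So $z\succeq C_F(x\vee y)$.

(5) Apply (A2) to $x\vee y\le x\vee y\vee z$. This gives $z\wedge(x\vee y)\le y$. ∎

By parts 1 and 2, $x^{\min}$ is the image under $C_F$ of the least fixed point of $\Phi$. Theorem 4 computes it in polynomial time. Exchanging $W$ and $F$ gives $x^{\max}$.

### 3.2 Threshold sets

For $0\le k\le b(e)$, put $\mathcal S_{e,k}=\{x\in\mathcal S:x(e)\ge k\}$. Square brackets denote the indicator of a statement.

**Lemma 10.** *One can decide in polynomial time whether $\mathcal S_{e,k}$ is nonempty. If it is, it has a least element $j(e,k)$ and a greatest element $g(e,k)$, both computable in polynomial time, and*
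$$[x(e)\ge k]=[j(e,k)\preceq x]-[x\not\preceq g(e,k)]\qquad(x\in\mathcal S).\tag{6}$$

*Proof.* By Corollary 8, compute the least fixed point $s$ of $\Phi$ with $s\ge k\mathbf 1_e$, if one exists. Put $j=C_F(s)$.

Suppose $x\in\mathcal S_{e,k}$. Then $s^x(e)\ge k$, so $s$ exists, $s\le s^x$ and $j\preceq x$. By (A2), $j(e)\ge\min\{x(e),s(e)\}\ge k$. Thus $\mathcal S_{e,k}$ is nonempty exactly when $s$ exists and $j(e)\ge k$, and in that case $j$ is its least element. Exchanging the sides gives the greatest element $g$.

By Lemma 9(5), $\mathcal S_{e,k}=\{x\in\mathcal S:j\preceq x\preceq g\}$. To prove (6), it remains to show that every $x\in\mathcal S$ satisfies $j\preceq x$ or $x\preceq g$. If $e$ is not interesting for $C_F$ at $x$, then $s^x(e)=b(e)\ge k$, so $s\le s^x$ and $j\preceq x$. Symmetrically, if $e$ is not interesting for $C_W$, then $x\preceq g$. By stability, one of these cases holds. ∎

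Binary search on $k$ now gives $h(e)$. This completes the proof of (a).

### 3.3 The poset

Let $x^{\min}(e)<k\le h(e)$. Then $j(e,k)\ne x^{\min}$. If $j(e,k)$ is the join of $x$ and $y$, Lemma 9(4) gives $j(e,k)\le x\vee y$. So one of $x,y$ lies in $\mathcal S_{e,k}$, and it must equal $j(e,k)$. Hence $j(e,k)\in J$.

Conversely, let $j\in J$. Some edge $e$ has $j(e)>j_*(e)$, since otherwise $j=C_F(j\vee j_*)=j_*$. Put $k=j(e)$, so that $j(e,k)\preceq j$. If this relation were strict, we would have $j(e,k)\preceq j_*\preceq j$, and Lemma 9(5) would give $j_*(e)\ge k$. Thus $j=j(e,k)$. Also $k>x^{\min}(e)$, because $j\ne x^{\min}$. This proves the description of $J$.

Named elements are computed by Lemma 10 and compared by one evaluation of $C_F$.

For fixed $e$, the sequence $j(e,k)$ is weakly increasing in $k$. An ideal $I$ is therefore determined by the $m$ integers
$$k_I(e)=\max\{k\le h(e):j(e,k)\in I\cup\{x^{\min}\}\}.$$
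For $I=I(x)$, these are found by binary search. In the other direction, Lemma 9(4) and path independence show that the allocation corresponding to $I$ is
$$C_F\Big(\bigvee_{e\in E}j(e,k_I(e))\Big).$$
Applying the binary search and this formula to the ideal $\{j'\in J:j'\prec j\}$ computes $j_*$.

We next express the last term of (6) through $J$. If $g=g(e,k)$ equals $x^{\max}$, that term is zero. Otherwise $g$ is meet-irreducible, by the first paragraph of this subsection with the sides exchanged. By distributivity, $\{x\in\mathcal S:x\not\preceq g\}$ is then closed under meets, so it has a least element $j'(e,k)$. Every element strictly below $j'(e,k)$ is $\preceq g$, so $j'(e,k)\in J$. Hence
$$[x(e)\ge k]=[j(e,k)\preceq x]-[j'(e,k)\preceq x],\tag{7}$$
with the last term omitted when $g=x^{\max}$.

To compute $j'(e,k)$, use binary search in each sequence $(j(e',k'))_{k'}$ to find the first element that is not $\preceq g$, if there is one. The least of these at most $m$ candidates is $j'(e,k)$.

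Summing (7) over $1\le k\le h(e)$ shows that $x$ is an affine function of the indicator vector of $I(x)$. The constant term is $x^{\min}$. Since $I(j)\setminus I(j_*)=\{j\}$, the coefficient of $j$ is $j-j_*$. This proves (1) and completes (b).

### 3.4 Optimization

Write each $\varphi_e(x(e))$ as a constant plus a linear combination of indicators $[x(e)\ge k]$, one for each jump. The terms with $k>h(e)$ vanish. By (7), the objective takes the form
$$\text{const}+\sum_{j\in J'}w_j\,[j\preceq x],$$
where the set $J'\subseteq J$, its order and the weights $w_j$ are computable in polynomial time.

The sets $I(x)\cap J'$ are exactly the ideals of $J'$, because any ideal $I'$ of $J'$ is the intersection of $J'$ with the ideal that $I'$ generates in $J$. A minimum-weight ideal of an explicitly given poset is found by one minimum-cut computation [P], as in [ILG]. The join of its elements, or $x^{\min}$ if it is empty, is an optimal allocation. This proves (c).

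For (d), put $k_0=1$ and $k_{i+1}=\lfloor(1+\varepsilon)k_i\rfloor+1$. Let $\psi(0)=0$, and for integers $t\ge1$ let $\psi(t)$ be the largest $k_i\le t$. Then
$$\psi(t)\le t\le(1+\varepsilon)\psi(t),$$
and $\psi$ has $O(1+\varepsilon^{-1}\log b_{\max})$ jumps up to $b_{\max}$. Apply (c) with $\varphi_e=\kappa(e)\psi$. The minimizer $x$ satisfies, for every $y\in\mathcal S$,
$$\kappa\cdot x\le(1+\varepsilon)\sum_e\varphi_e(x(e))\le(1+\varepsilon)\sum_e\varphi_e(y(e))\le(1+\varepsilon)\,\kappa\cdot y.$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $D$ be a monotone self-map of $\{0,\dots,q\}^n$ with $|D(t)|=|t|$ for all $t$. We define a market $M(D)$. It has a firm $f$ and, for each $i=1,\dots,n$, a firm $f_i$, two workers $w_i,w_i'$, and four edges of capacity $q$:
$$a_i=w_if,\qquad c_i=w_i'f,\qquad a_i'=w_i'f_i,\qquad c_i'=w_if_i.$$

Every vertex other than $f$ has quota $q$ and fills it greedily according to a linear order:

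- $w_i$ prefers $c_i'$ to $a_i$;
- $w_i'$ prefers $c_i$ to $a_i'$;
- $f_i$ prefers $a_i'$ to $c_i'$.

Write a vector on $E_f$ as $(\alpha,\beta)$, with $\alpha$ on the edges $a_i$ and $\beta$ on the edges $c_i$. Set
$$C_f(\alpha,\beta)=\big(\alpha,\ \beta\wedge(q\mathbf 1-D(\alpha))\big).$$
Axiom (A2) follows from the monotonicity of $D$. For (A3), raising $\beta$ cannot reduce the size, while raising one coordinate of $\alpha$ by one gains a unit and loses at most one.

Let $x^t$ take the value $t_i$ on $a_i$ and $a_i'$, and the value $q-t_i$ on $c_i$ and $c_i'$.

**Lemma 11.** *The stable allocations of $M(D)$ are the vectors $x^t$ with $D(t)=t$. For these, $x^t\preceq x^{t'}$ if and only if $t\le t'$.*

*Proof.* If $D(t)=t$, then $x^t$ is acceptable. Each of $a_i,a_i',c_i'$ is the worse edge of a vertex whose quota is filled, and $c_i$ is not interesting for $f$. So $x^t$ is stable.

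In particular, $x^0$ is stable. By unisizeness, every stable allocation fills all the quotas, and so it has the form $x^t$. Acceptability at $f$ gives $D(t)\le t$. Equality follows from $|D(t)|=|t|$. The statement on the order follows directly from the firms' choice functions. ∎

Now take $n=2$, so that the graph has seven vertices. Let $D_*(t)$ split $|t|$ as evenly as possible between the two coordinates. When $|t|$ is odd, the extra unit goes to the coordinate in which $t$ is *smaller*. For $0\le\ell<q$, let $D_\ell$ agree with $D_*$ except that $D_\ell(\ell,\ell+1)=(\ell,\ell+1)$.

All these maps preserve size. They are monotone, because $|t|<|t'|$ implies $\lceil|t|/2\rceil\le\lfloor|t'|/2\rfloor$. The fixed points of $D_*$ are the $q+1$ points $(i,i)$. The map $D_\ell$ has one further fixed point, $(\ell,\ell+1)$.

Thus $M(D_*)$ and $M(D_\ell)$ have lattices of different sizes, and no poset represents both. Next, give cost $1$ to $a_1$ and $c_2$, and cost $0$ to the other edges. Every $x^{(i,i)}$ costs $q$, while $x^{(\ell,\ell+1)}$ costs $q-1$, and $(1+1/q)(q-1)<q$. So for each task in Theorem 2, no output is correct for both markets.

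An oracle call distinguishes the two markets only if it is a call to $C_f$ with $\alpha=(\ell,\ell+1)$. A deterministic algorithm running on $M(D_*)$ must therefore make such a call for all $q$ values of $\ell$.

If a randomized algorithm makes at most $Q$ calls on $M(D_*)$, then for some $\ell$ it makes such a call with probability at most $Q/q$. Its output distributions on the two markets then have total variation distance at most $Q/q$. Success probability $2/3$ on both requires $Q/q\ge1/3$. ∎

The lattice of $M(D_*)$ is described by a single rotation of weight $q$. So the explicit poset cannot be constructed even in time polynomial in the input and output lengths together.

## 5. Proof of Theorem 3

We recall the description of rotations from [K2, §3]. At a stable allocation $x$ there are two kinds of *links* between edges, called legal $f$-pairs and essential $w$-pairs in [K2].

- For $a,c\in E_f$ with $f\in F$, there is a link $a\to c$ if $(a,c)$ is a tandem at $x_f$.
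- For $c,a\in E_w$ with $w\in W$, there is a link $c\to a$ if $c\notin U(x)$, $x(c)>0$, $a\in U(x)$, the vector $z=x_w-\mathbf 1_c+\mathbf 1_a$ is acceptable, and no edge of $(U(x)\cap E_w)\setminus\{a\}$ is interesting for $w$ at $z$.

The rotations applicable at $x$ are the directed cycles of links. A *full route* goes from $x^{\min}$ to $x^{\max}$, and each of its steps applies one rotation with maximal weight, after which that rotation is not applicable. The elements of $\Pi$ correspond to the steps of any full route ([K2]; see also [K3, §4]).

**Lemma 12.** *Assume (C) at every vertex, and let $x\preceq x'\preceq x''$ be stable. A link present at both $x$ and $x''$ is present at $x'$.*

*Proof.* Consider first a link $a\to c$ at a firm $f$. By Lemma 9(3), $a\in U(x'')\subseteq U(x')$. Put $s=s^{x''}$. Then $x'\le s$ and $s+\mathbf 1_a=s\vee(x''+\mathbf 1_a)$. By (A3), path independence and unisizeness,
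$$|x'_f|\le|C_f(x'_f+\mathbf 1_a)|\le|C_f(s_f+\mathbf 1_a)|=|C_f(x''_f+\mathbf 1_a)|=|x'_f|.$$
Since $a$ is interesting at $x'_f$, some pair $(a,c')$ is a tandem at $x'_f$. Condition (C) gives $c'=c$.

Now let $w$ be a worker. We first restate the definition of a link at $w$. For any stable $x$ and any $c\in E_w\setminus U(x)$ with $x(c)>0$, put
$$y=C_w(u^x_w-\mathbf 1_c).$$
Axioms (A2) and (A3) give $y\ge x_w-\mathbf 1_c$ and $|y|\le|x_w|$. So either $y=x_w-\mathbf 1_c$, or $y=x_w-\mathbf 1_c+\mathbf 1_d$ with $d\in U(x)$. In the second case, (A1) shows that $c\to d$ is a link.

Conversely, suppose $c\to a$ is a link, with vector $z$ as in the definition. Since $z\le u^x_w-\mathbf 1_c$, axiom (A3) forces the second case. If $d\ne a$, then (A2) applied to $z+\mathbf 1_d\le u^x_w-\mathbf 1_c$ shows that $d$ is interesting at $z$, a contradiction. Therefore
$$c\to a\text{ is a link at }x\iff y=x_w-\mathbf 1_c+\mathbf 1_a.$$
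In this case $(c,a)$ is a tandem at $y$, because $x_w\le y+\mathbf 1_c\le u_w^x$ and (A1) give $C_w(y+\mathbf 1_c)=x_w$.

Suppose now that $c\to a$ is present at $x$ and $x''$. By Lemma 9(3) and (5), $c\notin U(x')$ and $x'(c)>0$. Define $y,y',y''$ from $x,x',x''$ as above. Since $u^x\ge u^{x'}\ge u^{x''}$, axiom (A1) gives $y''\preceq_w y'\preceq_w y$, and (A3) gives $|y'|\ge|y''|=|x'_w|$.

So there is a link $c\to a'$ at $x'$, and $(c,a')$ is a tandem at $y'$. The pair $(c,a)$ is a tandem at both $y''$ and $y$. Condition (C) gives $a'=a$. ∎

*Upper bound.* At each step of a full route, some link of the rotation just applied disappears. By Lemma 12 it never returns. There are at most $\sum_v|E_v|(|E_v|-1)$ possible links, which proves the bound.

*Lower bound.* Let $n=q=2^r$. Index the coordinates by the group $\mathbb Z_2^r=\{g_1,\dots,g_n\}$, and put
$$D(t)=\sum_{i\in\mathbb Z_2^r}\ \sum_{l=1}^{t_i}\mathbf 1_{i+g_l}.$$
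This is a monotone, size-preserving self-map of $\{0,\dots,n\}^n$. The market $M(D)$ has $3n+1$ vertices and $4n$ edges.

Condition (C) is trivial at vertices of degree two. At $f$, every tandem at $(\alpha,\beta)$ has the form $(a_i,c_{i+g_l})$ with $l=\alpha_i+1$. So, for fixed $a_i$, the second edge determines $\alpha_i$ and is determined by it. Since $\alpha_i$ is weakly increasing along $\preceq_f$, condition (C) holds at $f$.

For distinct $i,j$, choose $l$ with $g_l=i+j$, and put $t=(l-1)\mathbf 1$. The points $t$ and $t+\mathbf 1_i+\mathbf 1_j$ are fixed by $D$, while $t+\mathbf 1_i$ and $t+\mathbf 1_j$ are not. By Lemma 11, this gives a covering pair in $\mathcal S$. Different pairs $\{i,j\}$ give different rotation vectors. By (1), each of these vectors occurs along every maximal chain of $\mathcal S$, and hence in every full route. Therefore
$$|\Pi|\ge\binom n2=\Omega(|V||E|).\qquad∎$$
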